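\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textheight=660pt,textwidth=445pt]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ad}{Ad}

\title{On $\mu$-stabilizers in $p$-adic and $P$-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
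\maketitle

\begin{abstract}
Johnson and Yao showed that in a nearly abelian group definable in a $p$-adically closed field, the $\mu$-stabilizer of an unbounded one-dimensional definable type is unbounded and one-dimensional. We describe the $\mu$-stabilizer of every definable type in every definable group. It is the connected component of a split solvable group, and its dimension is the least dimension of a type infinitesimally close to the given one. This is the $p$-adic analogue of a theorem of Peterzil and Starchenko, and it implies the conjecture of Johnson and Yao on large gaps.

The results hold in all $P$-minimal fields with definable Skolem functions. In that generality we also prove the Peterzil--Steinhorn theorem, and show that every definable group has a cocompact split solvable subgroup.
\end{abstract}

\section{Introduction}

By a theorem of Peterzil and Steinhorn \cite{PSte}, a group $G$ which is definable in an o-minimal structure and is not definably compact has a torsion-free definable subgroup of dimension one. Peterzil and Starchenko \cite{PSta} placed this result in a general theory. Let $\mu$ be the group of infinitesimals of $G$. The \emph{$\mu$-stabilizer} $\stab^\mu(q)$ of a type $q\in S_G(M)$ is the stabilizer of the partial type $\mu\cdot q$. Put
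\[
\dim_\mu(q)=\min\{\dim q' : q'\in S_G(M),\ \mu\cdot q'=\mu\cdot q\}.
\]
They proved that when $q$ is definable and $M$ is an o-minimal field, $\stab^\mu(q)$ is a torsion-free solvable group of dimension $\dim_\mu(q)$. There are related results for algebraic groups over algebraically closed fields and valued fields \cite{KSY,Ye}.

The $p$-adic theory begins with Johnson and Yao \cite{JY1}. They proved that the $\mu$-stabilizer of an unbounded one-dimensional definable type has dimension one, and that it is unbounded if $G$ is \emph{nearly abelian}, that is, abelian modulo a definably compact normal subgroup. This gave the Peterzil--Steinhorn theorem for such groups. They isolated the obstacle in the general case as a conjecture on gaps in unbounded curves \cite[Conjecture~4.1]{JY1}. Later they proved the Peterzil--Steinhorn theorem for all groups definable in $p$-adically closed fields \cite{JY2}, by a reduction to algebraic groups over $\Q_p$ which bypasses the conjecture. The strongest result in this direction that we know is due to Pillay, Yao and Zhang \cite[Theorem~C]{PYZ}: such a group has a \emph{dfg} subgroup with definably compact quotient. They mention $P$-minimal theories as a possible extension, but do not treat them.

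In this paper $M$ is a $P$-minimal expansion of a $p$-adically closed field, with definable Skolem functions. Examples are the $p$-adically closed fields themselves \cite{vdD} and the models of the subanalytic theory of $\Q_p$ \cite{DD,DHM}.

\begin{Def}\label{d-split}
A \emph{basic} group is either $(M,+)$ or a torsion-free definable subgroup of finite index in $M^\times$. A definable group $B$ is \emph{split} if it has definable normal subgroups $1=B_0\le\dots\le B_n=B$ and definable surjective homomorphisms $f_i:B_i\to R_i$ with kernel $B_{i-1}$, where each $R_i$ is basic, and $B_i/B_{i-1}$ is central in $B/B_{i-1}$ whenever $R_i$ is multiplicative.
\end{Def}

A split group is solvable and torsion-free, and $n=\dim B$. We write $S^0$ for the intersection of the definable subgroups of finite index in $S$. We prove four theorems.

\begin{Thm}\label{main-split}
Every definable group $G$ can be written as $C\cdot B$, where $C$ is a definably compact set and $B$ is a split subgroup. In particular, if $G$ is not definably compact, then $G$ has a definable subgroup which is definably isomorphic to a basic group.
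\end{Thm}

\begin{Thm}\label{main-stab}
Suppose that $M$ is $|\la|^+$-saturated, where $\la$ is the language. Let $G$ be a definable group and let $q\in S_G(M)$ be a definable type. Then
\[
\stab^\mu(q)=S^0\quad\text{for a split subgroup $S\le G$ with }\dim S=\dim_\mu(q).
\]
In particular, $\stab^\mu(q)$ is trivial if $q$ is bounded, and unbounded otherwise. Conversely, if $S\le G$ is split, then $S^0$ is the $\mu$-stabilizer of a definable type.
\end{Thm}

Some saturation is needed, as observed in \cite{JY1}: over $\Q_p$, the group $(\Q_p^\times)^0$ is trivial. Over an arbitrary model one uses the definable groups $\stab_\phi(\mu\cdot q)$ of \cite[\S5]{JY1}, whose intersection is $\stab^\mu(q)$.

\begin{Thm}\label{main-phi}
For any $M$, any definable group $G$ and any definable $q\in S_G(M)$, there is a formula $\phi$ such that $\stab_\phi(\mu\cdot q)$ is split of dimension $\dim_\mu(q)$.
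\end{Thm}

The last theorem is \cite[Conjecture~4.1]{JY1}, without the assumption that $\dim I=1$.

\begin{Thm}\label{main-gaps}
Let $G$ be a definable group with a good neighborhood basis $\{O_\tau:\tau\in\Gamma_M\}$, and let $I\sq G$ be definable. For every $\tau_0$ there is $\tau$ such that the set $\{g\in I: g(O_\tau\setminus O_{\tau_0})\cap I=\emptyset\}$ is bounded.
\end{Thm}

For pure $p$-adically closed fields, Theorem~\ref{main-split} is essentially contained in \cite{JY2,PYZ}; the new point there is the passage to expansions. As far as we know, the other three theorems are new even for the pure field. We do not know whether the hypothesis on Skolem functions can be removed. It does not follow from $P$-minimality \cite{CN}, and we use it throughout.

Several ideas come from earlier work. The dp-rank argument against gaps in abelian groups is from \cite[\S4]{JY1}. The adjoint representation is used in \cite{JY2}, and fixed points on compact spaces in \cite{PYZ}. The reduction of $\mu$-stabilizers to a cocompact solvable subgroup follows \cite{PSta}. The main new ingredient is the dimension formula, whose o-minimal proof depends on connectedness. We replace that proof by an induction along a split series, showing that every definable $\mu$-type contains a type which is isolated in a neighborhood of each of its realizations.

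\subsection{Notation and conventions}

We write $K$ for the field sort, $\Gamma$ for the value group and $v$ for the valuation. $P_n$ is the group of non-zero $n$-th powers, and $P_\infty=\bigcap_nP_n$. The group $P_\infty$ is divisible and torsion-free, so $x^\lambda$ makes sense on it for $\lambda\in\Q$. For basic $R$, the group $R^0$ is $K$ or $P_\infty$.

Until Section~\ref{sec:main}, $M$ is $|\la|^+$-saturated and $\M\succ M$ is a monster model. ``Definable'' means $M$-definable, and ``type-definable'' refers to intersections of at most $|\la|$ definable sets. Stabilizers and other type-definable groups are regarded as sets of $M$-points, while $\mu$ and complete types are identified with their sets of realizations in $\M$. By saturation, $P_\infty$ contains a definable ball around $1$. We write $M\langle a\rangle$ for the model $\dcl(Ma)$.

Let $\V$ be the ring of $x\in\M$ such that $v(x)$ is at least some element of $\Gamma_M$. This is a valuation ring. Its maximal ideal $\m$ consists of the infinitesimals, and $1+\m\sq P_\infty(\M)$.

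\subsection{Outline}

Section~\ref{sec:prelim} reviews definable compactness and standard parts, and Section~\ref{sec:split} collects facts on split groups. In Section~\ref{sec:gaps} we obtain basic subgroups from curves, and in Section~\ref{sec:cocompact} we assemble them into a cocompact subgroup. Section~\ref{sec:stab} computes $\mu$-stabilizers in split groups. The main theorems are deduced in Section~\ref{sec:main}.

\section{Definable compactness and standard parts}\label{sec:prelim}

\subsection{$P$-minimal fields}

\begin{Fact}\label{facts}~
\begin{enumerate}
\item Algebraic closure has exchange, and $\exists^\infty$ is eliminated. The resulting dimension is additive and agrees with topological dimension \cite{HM}. The frontier of a non-empty definable set has smaller dimension than the set, and a definable function is continuous on a dense relatively open subset of its domain \cite{CDL}.
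\item A definable function on an open subset of $K^n$ is differentiable outside a set of smaller dimension \cite[Theorem~1.1]{J}.
\item A definable subset of $K^n$ is definably compact if and only if it is closed and bounded \cite{CD}, \cite[\S2]{J}.
\item\label{onevar} A subset of $K$ definable over a model $L\succeq M$ is a Boolean combination of sets $\{v(x-c)\ge v(d)\}$ and $\{x-c\in aP_n\}$, with $c,d\in L$ and $a\in M$ \cite{HM}.
\item\label{prep} $\Gamma$ is a stably embedded pure $\mathbb Z$-group \cite{Cl}. An $L$-definable function $f:K\to K$ satisfies, piecewise, equations $n\,v(f(x))=v(d)+k\,v(x-c)$ with $c,d\in L$ and integers $n>0$ and $k$ \cite{DH}, \cite[Theorem~D]{CD}.
\item The theory is dp-minimal \cite{DGL}. Hence a definable set of dimension $d$ has no ict-pattern of depth $d+1$ \cite[Chapter~4]{Sim}.
\end{enumerate}
\end{Fact}

By (\ref{onevar}), a definable subgroup of $K$ or $K^\times$ is finite or open, and has finite index if it is unbounded.

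\subsection{Definable groups}

Pillay's construction \cite{Pil}, applied with Fact~\ref{facts}, makes any definable group $G$ a definable differentiable manifold with differentiable group operations; see also \cite{J}. In a chart centered at the identity, the product is $x+y$ and the inverse is $-x$, up to terms of smaller order. So all small balls are subgroups. The letter $U$ always denotes a definable, definably compact, open subgroup. These form a neighborhood basis.

As in \cite[\S2]{JY1}, $G$ has a \emph{good neighborhood basis}: an increasing definable family $\{O_\tau:\tau\in\Gamma\}$ of symmetric, open, definably compact sets which covers $G$ and is a basis at $1$. A set is \emph{bounded} if it lies in some $O_\tau$, and \emph{bounded modulo} a subgroup $N$ if it lies in some $O_\tau N$. A subgroup $N$ is \emph{cocompact} if $G$ is bounded modulo $N$. An element of $G(\M)$ is \emph{$M$-bounded} if it lies in some $O_\tau$ with $\tau\in\Gamma_M$. A type is bounded if its realizations are $M$-bounded.

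\begin{Lemma}\label{homs}
A definable homomorphism $f:G\to G'$ is continuous, has closed image, and is open onto its image. Every bounded subset of $f(G)$ lies in the image of a bounded set.
\end{Lemma}
\begin{proof}
The map $f$ is continuous somewhere, hence everywhere. The frontier of $f(G)$ is a union of cosets of $f(G)$ and has smaller dimension, so it is empty. A definable section of $f$ is continuous at some point of $f(G)$. Translating it, we obtain a section through any given point of $G$ which is continuous at the image of that point. So $f$ is open onto $f(G)$. Finally, the sets $f(O_\tau)$ form an increasing open cover of $f(G)$, so one of them contains any given definably compact subset.
\end{proof}

In particular, definable subgroups are closed and carry the induced topology. We also recall from \cite{PSta} and \cite[\S5]{JY1} that $G(M)$ normalizes $\mu$, that two sets $\mu q$ and $\mu q'$ are equal or disjoint, and that
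\[
\stab^\mu(q)=\{h\in G(M):h\beta\in\mu q\}\qquad\text{for }\beta\models q.
\]
If $q$ is definable, this is an intersection of at most $|\la|$ definable subgroups.

\subsection{Standard parts}

\begin{Lemma}\label{tame}
Let $L=M\langle a\rangle$, where $\tp(a/M)$ is definable.
\begin{enumerate}
\item\label{t1} Every $M$-bounded point of $L$, or of $G(L)$, has a standard part. The group $\Gamma_M$ is convex in $\Gamma_L$.
\item\label{t2} Let $Y$ be an $L$-definable subset of a definable manifold, and let $\st Y$ be the set of standard parts of points of $Y(\M)$. Then $\st Y$ is definable and $\dim\st Y\le\dim Y$. If $L\neq M$ or $Y$ is finite, each point of $\st Y$ is the standard part of a point of $Y(L)$.
\item\label{t3} If $f:K^n\to\Gamma$ is $L$-definable, then $f(M^n)$ meets only finitely many cosets of $\Gamma_M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For $x\in L\cap\V$, the definable balls containing $x$ form a definable chain. It has no least member, because the residue field is finite. So the radii are cofinal in $\Gamma_M$, and by definable compactness the balls have a common point, which is $\st x$. For $G$, cover $O_\tau$ by finitely many closed bounded subsets of charts. If $x\in L\cap\V^\times$, then $v(x)=v(\st x)$, which gives convexity.

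(2) Work in a chart. We have $g\in\st Y$ if and only if $Y$ meets every definable ball around $g$, and this is a definable condition on $g$. If $L\ne M$, then $\Gamma_M$ is a proper convex subgroup of $\Gamma_L$, so it is not $L$-definable. Hence $Y$ also meets a ball around $g$ whose radius lies in $\Gamma_L$ and exceeds $\Gamma_M$. If a projection of $\st Y$ contains an open box in $K^d$, choose infinitely many disjoint definable balls in each side of the box. These give an ict-pattern of depth $d$ in $Y$, so $d\le\dim Y$.

(3) Adjoin an element $x$ to a model $L_0$. At most one of the values $v(x-c)$, $c\in L_0$, lies outside $\Gamma_{L_0}$. By Fact~\ref{facts}(\ref{prep}), the rational rank of the value group grows by at most one. Thus $\Gamma_L/\Gamma_M$ is countable. For each coset, the set of $y\in M^n$ with $f(y)$ in that coset is definable, as $\tp(a/M)$ is definable. By saturation, finitely many of these sets cover $M^n$.
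\end{proof}

Let $q_\infty$ be the type saying $x\in P_\infty$ and $v(x)<\Gamma_M$. It is complete and definable. If $t\models q_\infty$, then $M\langle t\rangle$ has value group $\Gamma_M\oplus\Q v(t)$. For basic $R$, write $a*t$ for $a+t$ or $at$, according to the operation of $R$. If $a\in R^0$, then $a*t\models q_\infty$.

\begin{Lemma}\label{rigid}
Let $\theta$ be a homomorphism from $R^0$ to $K$ or $K^\times$ with type-definable graph. Then $\theta(x)=cx$ if both groups are additive, $\theta(x)=x^\lambda$ with $\lambda\in\Q$ if both are multiplicative, and $\theta$ is trivial otherwise.
\end{Lemma}
\begin{proof}
By saturation, $\theta$ extends to a definable homomorphism on a subgroup of finite index in $R$. In the additive case, $\{a:\forall x\ \theta(ax)=a\theta(x)\}$ is an infinite definable subfield, so it is $K$. If the target is $K^\times$, then $\theta(t)\in ct^\lambda(1+\m)$ for some $c\in M^\times$ and $\lambda\in\Q$, by Lemma~\ref{tame}(\ref{t1}). The same holds at $a*t$. So $\theta(a)=\st(\theta(a*t)/\theta(t))$ is $a^\lambda$ or $1$, according as $R$ is multiplicative or additive. Finally let $\theta:P_\infty\to K$. Since $t^2\models q_\infty$ and $\theta(t^2)=2\theta(t)$, the element $\theta(t)$ is $M$-bounded. Then $\theta(a)=\st\theta(at)-\st\theta(t)=0$.
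\end{proof}

\section{Split groups}\label{sec:split}

Fix a split group $B$ with a series as in Definition~\ref{d-split}. Definable sections of the $f_i$ identify the set $B/B_1$ with $R_2\times\dots\times R_n$. So $B/B_1$ is again a definable group, and it is split.

\begin{Def}
A type-definable subgroup $H\le B$ has \emph{rank $d$} if $f_i(H\cap B_i)=R_i^0$ for $d$ indices $i$, and $f_i(H\cap B_i)$ is trivial for the other indices.
\end{Def}

Such a group is built from divisible groups, so it has no proper subgroup of finite index.

\begin{Lemma}\label{envelope}
Let $H\le B$ have rank $d$ and be an intersection of at most $|\la|$ definable subgroups. Then $H=S^0$ for a split subgroup $S$ of dimension $d$, and $H$ is open in $S$. Every definable set containing $H$ has dimension at least $d$.
\end{Lemma}
\begin{proof}
By saturation, some definable subgroup $S\supseteq H$ has $f_i(S\cap B_i)$ trivial whenever $f_i(H\cap B_i)$ is trivial. For the other $i$, the group $f_i(S\cap B_i)$ contains $R_i^0$, so it is basic. Thus $S$ is split of dimension $d$. Comparing the levels of the series shows that every definable group between $H$ and $S$ has finite index in $S$. Hence $H=S^0$. The remaining statements follow by saturation.
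\end{proof}

Let $\Aff$ be the group of maps $y\mapsto a+by$ with $b\ne0$.

\begin{Lemma}\label{affine}
Let $H$ be as in Lemma~\ref{envelope}, and let $\alpha:H\to\Aff(M)$ be a homomorphism with type-definable graph. Suppose that $H$ does not fix $0$. Then the stabilizer $H'$ of $0$ has rank $d-1$, and the orbit of $0$ under $H\cap U$ is infinite for every $U$.
\end{Lemma}
\begin{proof}
Put $H_j=H\cap B_j$, and let $i$ be least with $\alpha(H_i)\neq1$. Then $\alpha$ induces a non-trivial homomorphism on $H_i/H_{i-1}\cong R_i^0$. Its image is abelian, so it consists of translations or has a unique fixed point $c$. By Lemma~\ref{rigid}, the induced map is an isomorphism, either onto the group of all translations or onto the group of homotheties with center $c$ and ratio in $P_\infty$. In the second case $H$ fixes $c$, by normality of $H_i$, and so $c\ne0$. Moreover all ratios of elements of $\alpha(H)$ lie in $P_\infty$, since $H$ has no non-trivial finite quotient.

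In either case, $H_i/H_{i-1}$ acts simply transitively on the $H$-orbit of $0$. So $H'\cap B_i=H_{i-1}$, and $H_j=H_i(H'\cap B_j)$ for $j>i$. This gives the rank. The last statement holds because $f_i(H_i\cap U)$ is open, by Lemmas~\ref{homs} and~\ref{envelope}.
\end{proof}

\begin{Lemma}\label{finite-index}
If a split group $B$ has infinite index in a definable group $S$, then $\dim S>\dim B$.
\end{Lemma}
\begin{proof}
Choose $g_{n+1,j}\in S$, for $j<\omega$, in distinct left cosets of $B$. For $i=n,\dots,1$ in turn, use saturation to choose $\tau_i$ such that $O_{\tau_i}$ contains all products $g_{n+1,j_{n+1}}\cdots g_{i+1,j_{i+1}}$. Then choose $g_{i,j}\in B_i$, for $j<\omega$, such that the sets $O_{\tau_i}g_{i,j}B_{i-1}$ are pairwise disjoint. This is possible because $B_i$ is unbounded modulo $B_{i-1}$, by continuity of $f_i$. The product $g_{n+1,j_{n+1}}\cdots g_{1,j_1}$ lies in $g_{n+1,j_{n+1}}B$ and in each $O_{\tau_i}g_{i,j_i}B_{i-1}$. So $S$ has an ict-pattern of depth $n+1$.
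\end{proof}

\section{Large gaps and basic subgroups}\label{sec:gaps}

The next proposition is a relative form of the nearly abelian Peterzil--Steinhorn theorem. We do not assume that $A/B$ is in definable bijection with a definable set.

\begin{Prop}\label{curve}
Let $B\le C$ be definable normal subgroups of a definable group $A$. Suppose that $B$ is split, $C$ is bounded modulo $B$, $A/C$ is abelian, and $A$ is unbounded modulo $B$. Then there are a basic group $R$ and a definable injective homomorphism $r:R\to A/B$.
\end{Prop}
\begin{proof}
Choose a definable $\gamma:K\to A$ with $\gamma(x)\notin O_{-v(x)}B$ for $x\ne0$. Let $t\models q_\infty$ and $L=M\langle t\rangle$, and fix $U\le A$.

\emph{Step 1: the scale.} As $\gamma$ is continuous at $t$, there is a least positive $\nu\in\Gamma_L$ such that $\gamma(ut)\in UB\gamma(t)$ whenever $v(u-1)\ge\nu$. If $\nu\in\Gamma_M$, let $R$ be a torsion-free group $P_m$.

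Otherwise $\nu=-\lambda v(t)+c$, with $\lambda>0$ rational and $c\in\Gamma_M$. The map $u\mapsto u^\lambda$ takes the ball of radius $\nu$ around $1$ onto the ball of radius $\nu+v(\lambda)$, and likewise for $\nu-1$. Replace $t$ by $t^\lambda$ and $\gamma(x)$ by $\gamma(x^{1/\lambda})$. Then
\begin{equation}\label{maxball}
\text{the largest ball around $t$ which $\gamma$ maps into $UB\gamma(t)$ has radius in }\Gamma_M.
\end{equation}
In this case let $R=(K,+)$.

In both cases there is a definable open subgroup $E\sq R^0$ such that $t$ satisfies the first of the formulas
\begin{equation}\label{two}
\gamma(E*x)\sq UB\gamma(x),\qquad\qquad \gamma(y*x)\in O_\tau gB\gamma(x).
\end{equation}
Here $y,\tau,g$ are parameters from $M$. The set of $a\in R(M)$ such that $a*t$ and $t$ satisfy the same instances of (\ref{two}) is definable and contains $R^0$. After shrinking $R$, we may assume that it is all of $R(M)$. We write $R$ multiplicatively.

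Let $W$ be the set of $a\in R(M)$ such that $\gamma(a*t)\in O_\tau B\gamma(t)$ for some $\tau\in\Gamma_M$. By Lemma~\ref{tame}(\ref{t1}) and closedness of $B$, for each $a\in W$ there is a unique coset $r(a)=gB$ with $\gamma(a*t)\in\mu gB\gamma(t)$. Both $W$ and $r$ are definable. By the invariance just arranged, $W$ is a subgroup containing $E$, and $r$ is a homomorphism.

\emph{Step 2: $W$ has finite index in $R$.} Suppose not. By saturation, some definably compact definable $D\sq R$ meets infinitely many cosets of $W$. For $y\in D(L)$ we have $y\in E\st(y)$, and so $\gamma(y*t)\in UB\gamma(\st(y)*t)$. Hence, for $y,y'\in D(L)$, the element $\gamma(y'*t)\gamma(y*t)^{-1}$ lies in $O_\tau C$ for some $\tau\in\Gamma_M$ if and only if $Wy=Wy'$. One value $\tau_*\in\Gamma_M$ works for all pairs with $Wy=Wy'$: the least non-negative values that work form a bounded definable subset of $\Gamma_L$, which has a maximum. Also $\gamma$ is continuous on $D*t$, since this set is disjoint from $M$.

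Since $M\prec L$, for each $\tau\in\Gamma_M$ there is therefore $s\in M$ such that $\gamma(D*s)$ is bounded and, for all $y,y'\in D$,
\[
\gamma(y'*s)\gamma(y*s)^{-1}\
\begin{cases}\in O_{\tau_*}C&\text{if }Wy=Wy',\\ \notin O_\tau C&\text{otherwise.}\end{cases}
\]
Fix $n$, and write $A/C$ additively. Choose pairs $(\tau_j,s_j)$ of this kind for $j=1,\dots,n$ in turn, and let $I_j$ be the image of $\gamma(D*s_j)$ in $A/C$. Take $\tau_j$ so large that the image of $O_{\tau_j}$ contains the sum of $\sum_{i<j}(I_i-I_i)$ and $n$ copies of the image of $O_{\tau_*}$.

If $\sum_j\gamma(y_j*s_j)=\sum_j\gamma(y_j'*s_j)$ in $A/C$, then $Wy_j=Wy_j'$ for all $j$. Indeed, the largest $j$ for which this failed would contradict the choice of $\tau_j$. So a definable subset of $A$ maps definably onto $(DW/W)^n$, and $A$ has an ict-pattern of depth $n$. For $n>\dim A$ this is impossible.

Shrinking $R$ again, we may assume that $W=R$.

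\emph{Step 3: $r$ is injective.} Suppose first that $r(R)$ is finite. Then $r$ is trivial on $R^0$, so $\gamma(a*t)\in UB\gamma(t)$ for all $a\in R^0$. In the additive case this extends to all $a\in L\cap\V$, by the first formula in (\ref{two}), and contradicts (\ref{maxball}). In the multiplicative case, let $\ell(g)$ be the least $\tau\ge0$ with $g\in UO_\tau B$. Then $\ell(\gamma(t))=\lambda'v(t)+c'$ with $\lambda'\neq0$ and $c'\in\Gamma_M$. The same equation holds at $at$ for $a\in P_\infty(M)$, whereas $\ell(\gamma(at))=\ell(\gamma(t))$. Taking $v(a)\ne0$ gives a contradiction.

So $B$ has infinite index in the preimage $S\le A$ of $r(R)$. Computing the dimension of $\{(a,g):r(a)=gB\}$ in two ways gives $1+\dim B=\dim\ker r+\dim S$. By Lemma~\ref{finite-index}, $\ker r$ is finite. As $R$ is torsion-free, it is trivial.
\end{proof}

\section{A cocompact split subgroup}\label{sec:cocompact}

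Call a definable group \emph{triangular} if it has a series $A_0\le A_1\le\dots\le A_k$ of definable normal subgroups, ending in the whole group, such that $A_0$ is central and each $A_j/A_{j-1}$ embeds definably in $K$ or $K^\times$. Definable subgroups of triangular groups are triangular.

\begin{Lemma}\label{triangular}
Every definable group $G$ has a cocompact triangular subgroup.
\end{Lemma}
\begin{proof}
Let $N$ be the kernel of the adjoint representation $\Ad$. For $a\in N$, the map $c(g)=aga^{-1}g^{-1}$ has zero differential at $1$. Since $c(gx)=aga^{-1}c(x)g^{-1}$, it has zero differential everywhere. If its image were infinite, some coordinate of $c$ would have a definable section on a ball. That section would be differentiable somewhere, contradicting the chain rule. So $a$ has a finite conjugacy class. By uniform finiteness and the Baldwin--Saxl theorem \cite[Theorem~8.3]{Sim}, the centralizer of $N$ has finite index. Passing to it, we may assume that $N$ is central.

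The group $G$ acts through $\Ad$ on the variety of complete flags in its tangent space, which is definably compact. Let $\Omega=G\xi$ be an orbit of least dimension. Its frontier is invariant and of smaller dimension, so $\Omega$ is closed. The orbit map $G\to\Omega$ is open, by the argument with sections in Lemma~\ref{homs}. Hence $\Omega=O_\tau\xi$ for some $\tau$, and the stabilizer of $\xi$ is cocompact. Modulo a central subgroup, this stabilizer is a group of upper triangular matrices. So it is triangular.
\end{proof}

\begin{Prop}\label{cocompact}
Every definable group $G$ has a cocompact split subgroup.
\end{Prop}
\begin{proof}
Consider pairs $(G_1,B)$ as follows: $G_1$ is a cocompact triangular subgroup of $G$, the group $B\le G_1$ is split, the $B_i$ are normal in $G_1$, and $G_1$ centralizes the multiplicative quotients $B_i/B_{i-1}$. Choose a pair with $\dim B$ maximal, and suppose that $B$ is not cocompact in $G_1$.

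Let $j$ be least such that $A_j$ is unbounded modulo $B$. Apply Proposition~\ref{curve} to $A=A_jB$ and $C=A_{j-1}B$, where $A_{-1}=1$. We get $r:R\to A/B$. Let $S$ be the preimage of $r(R)$. To contradict maximality, it suffices to show that the normalizer of $S$ is cocompact in $G_1$ if $R$ is additive, and that the centralizer $Z_m\le G_1$ of some $r(P_m)$ is cocompact if $R$ is multiplicative. This is clear for $j=0$, so assume $j>0$.

First, $S$ is cocompact in $A$. Indeed, $S=(S\cap A_j)B$ is unbounded modulo $B$, while $A_{j-1}$ is bounded modulo $B$. By Lemma~\ref{homs}, the image of $S\cap A_j$ in $K$ or $K^\times$ is unbounded, so it has finite index. Thus $A_{j-1}S$ has finite index in $A$, and $A\sq O_\tau S$ for some $\tau$.

For $g\in G_1$, put $r^g(x)=gr(x)g^{-1}\in A/B$. Let $t\models q_\infty$, and write $r^g(t)=k\,r(w)$ with $k\in O_\tau\cap A$ and $k,w$ in $M\langle t\rangle$. For $a\in R^0$, apply the automorphism $\sigma$ over $M$ with $\sigma(t)=a*t$. We get $\sigma(k)^{-1}r^g(a)k\in r(R)$. Put $c=\st k\in O_\tau$. Since $S$ is closed, $c^{-1}r^g(a)c\in r(R)$. Therefore $r^{c^{-1}g}=r\circ\theta$ on $R^0$, where $\theta$ is an injective homomorphism to which Lemma~\ref{rigid} applies.

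If $R$ is additive, $\theta$ is a non-zero scalar, so $c^{-1}g$ normalizes $S$. Hence the normalizer is cocompact. If $R$ is multiplicative, then by saturation $c^{-1}g$ lies in one of the countably many definable sets
\[
N_{\lambda,m}=\{g'\in G_1: r^{g'}(x)=r(x^\lambda)\text{ for all }x\in P_m\}.
\]
By saturation again, finitely many of the sets $O_\tau N_{\lambda,m}$ cover $G_1$. Each $N_{\lambda,m}$ lies in a left coset of $Z_m$. So $Z_m$ is cocompact when $m$ is sufficiently divisible.
\end{proof}

\section{$\mu$-stabilizers in split groups}\label{sec:stab}

\subsection{Locally isolated types}

\begin{Def}
A definable type $q\in S_G(M)$ is \emph{locally isolated} by $(X,U)$ if $X\in q$ and, for $\beta\models q$, every point of $X(\M)\cap U(\M)\beta$ realizes $q$. A definable type in a split group is \emph{good} if it is locally isolated and its $\mu$-stabilizer has rank $\dim q$.
\end{Def}

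Let $q$ be locally isolated by $(X,U)$. Shrinking $X$, we always assume $\dim X=\dim q$. Put $H=\stab^\mu(q)$, let $\beta\models q$, and let $L=M\langle\beta\rangle$. The \emph{patches} are the $L$-definable sets $X\cap Uh\beta$ for $h\in H$. Let $\Sigma$ be the group of $\sigma\in\Aut(L/M)$ such that $g_\sigma=\beta\,\sigma(\beta)^{-1}$ is $M$-bounded. As $g_{\sigma\sigma'}=g_\sigma\,\sigma(g_{\sigma'})$, the map $\eta(\sigma)=\st g_\sigma$ is a homomorphism $\Sigma\to H$.

\begin{Lemma}\label{patch}~
\begin{enumerate}
\item\label{p1} Every point of a patch realizes $q$. The $L$-points of the patches are exactly the $\sigma(\beta)$ with $\sigma\in\Sigma$, and $\eta$ is surjective.
\item\label{p2} A definable function $f:G\to\Gamma$ is constant on each patch, and its value there lies in $f(\beta)+\Gamma_M$. In particular, if $\sigma\in\Aut(\M/M)$ sends $\beta$ into a patch, then $\sigma(d)/d\in\V^\times$ for all $d\in L^\times$.
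\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For $h\in H$ there is $\beta'\models q$ in $\mu h\beta$. The patch of $h$ is $X\cap U\beta'$, so it consists of realizations of $q$. By Lemma~\ref{tame}(\ref{t2}), it has an $L$-point in $\mu h\beta$. Any $L$-point of a patch is the image of $\beta$ under an elementary map $L\to L$ over $M$. This map is onto, since its image is algebraically closed and has the same finite dimension over $M$. Conversely, $\sigma(\beta)$ lies in the patch of $\eta(\sigma)^{-1}$.

(2) Some point of the patch minimizes $|f|$. So $q(x)$ contains the formula saying that $x$ minimizes $|f|$ on $X\cap Ux$. Hence $|f|$ is constant on the patch, and $q$ determines the sign of $f$. The constant value is given by an $L$-definable function of $h$. By Lemma~\ref{tame}(\ref{t3}), the class of $f(\beta)$ in $\Gamma_L/\Gamma_M$ has a finite $\Sigma$-orbit. As $\Sigma$ preserves the ordering, this orbit is a single point.
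\end{proof}

\subsection{Lifting a good type}

Let $B\ne1$ be split. Let $r:R\to B_1$ be the inverse of $f_1$, and let $\pi:B\to\bar B=B/B_1$ be the projection. If $R$ is multiplicative, then $B_1$ is central. If $R$ is additive, then by Lemma~\ref{rigid} we have $gr(x)g^{-1}=r(\chi(g)x)$ for a definable character $\chi$, which factors through $\bar B$.

Fix a good type $\bar q$ in $\bar B$, of dimension $e$, locally isolated by $(\bar X,\bar U)$. Let $\bar\beta\models\bar q$ and $\bar H=\stab^\mu(\bar q)$. From now on $L$, $\Sigma$, $g_\sigma$, $\eta$ and the patches refer to $\bar\beta$. Since $\bar H$ has no non-trivial finite quotient, $\chi(\bar H)\sq P_\infty$. By Lemma~\ref{envelope} and additivity of dimension,
\begin{equation}\label{fibers}
\parbox{0.8\textwidth}{a definable map from a set of dimension at most $e$ to $\bar B$ cannot have infinite fibers over all points of $\bar H$.}
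\end{equation}

A \emph{lift} is a point $b\in B(L)$ with $\pi(b)=\bar\beta$. Then $b=s(\bar\beta)$ for a definable section $s$ of $\pi$. Put $Y=s(\bar X)$, $q_b=\tp(b/M)$ and $H_b=\stab^\mu(q_b)$. The type $q_b$ is definable of dimension $e$. It is locally isolated by $(Y,U)$ whenever $\pi(U)\sq\bar U$, and $\pi(H_b)\sq\bar H$.

\begin{Prop}\label{lift}
For every lift $b$, the type $q_b$ is good. Moreover:
\begin{enumerate}
\item\label{l1} If $R$ is multiplicative, then $\pi:H_b\to\bar H$ is bijective, and $b\,\sigma(b)^{-1}$ is $M$-bounded for all $\sigma\in\Sigma$.
\item\label{l2} If $R$ is additive, there is $\rho_b\in L\setminus\m$ such that $r(\rho_b\m)b\sq\mu q_b$ and such that, for every $y$ in a patch, $b\,s(y)^{-1}=r(z)k$ with $z\in\rho_b\V$ and $k$ an $M$-bounded element.
\end{enumerate}
\end{Prop}
\begin{proof}
Choose a definable section $\kappa$ of $\pi$ with $\kappa(y)\in O_\tau$ for the least possible $\tau\ge0$. By Lemma~\ref{homs}, it takes bounded sets to bounded sets. Define an $L$-definable function $F:\bar B\to R$ by
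\[
b\,s(y)^{-1}=r(F(y))\,\kappa(\bar\beta y^{-1}).
\]
Put $F_\sigma=F(\sigma\bar\beta)$ and $k_\sigma=\kappa(g_\sigma)$. The element $k_\sigma\sigma(k_{\sigma'})k_{\sigma\sigma'}^{-1}$ of $B_1$ is $M$-bounded. Hence
\begin{equation}\label{cocycle}
F_{\sigma\sigma'}\in F_\sigma+\chi(k_\sigma)\sigma(F_{\sigma'})+\V
\qquad\text{or}\qquad
F_{\sigma\sigma'}\in F_\sigma\,\sigma(F_{\sigma'})\V^\times,
\end{equation}
according as $R$ is additive or multiplicative.

Apply Lemma~\ref{patch}(\ref{p2}) to the least $\tau\ge0$ with $s(y)\in O_\tau$. It shows that $s$ maps each patch into some $O_\tau$ with $\tau\in\Gamma_L$. So $\min(v(F),0)$ attains a minimum on each patch, at an $L$-point. By Lemma~\ref{tame}(\ref{t3}), these minima fall into finitely many cosets of $\Gamma_M$. Thus there is $\rho\in L$ such that $F$ takes values in $\rho\V$ on all patches, and either $\rho=1$, or $\rho\notin\V$ and $\rho=F_\sigma$ for some $\sigma\in\Sigma$. Put $\rho_b=\rho$.

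If $R$ is multiplicative, then $\sigma\mapsto v(F_\sigma)+\Gamma_M$ is a homomorphism into an ordered group, by (\ref{cocycle}) and Lemma~\ref{patch}(\ref{p2}). Its image has a least element, so it is trivial. Hence $\rho=1$ and every $F_\sigma$ lies in $\V^\times$.

\emph{Case 1: $\rho=1$.} Every $b\,\sigma(b)^{-1}$ is $M$-bounded, and its standard part is an element of $H_b$ lying over $\eta(\sigma)$. So $\pi(H_b)=\bar H$. The group $H_b$ lies in $\st(Yb^{-1})$, which has dimension at most $e$. By (\ref{fibers}), $H_b\cap B_1$ is finite, hence trivial. So $H_b$ has rank $e$. Statements (1) and (2) are now clear.

\emph{Case 2: $\rho\notin\V$.} Then $R$ is additive. For $\sigma\in\Sigma$ put
\[
\varphi_\sigma=\st(F_\sigma/\rho),\qquad
\psi_\sigma=\st\bigl(\chi(g_\sigma)\,\sigma(\rho)/\rho\bigr),\qquad
\alpha_\sigma(y)=\varphi_\sigma+\psi_\sigma y.
\]
By Lemma~\ref{patch}(\ref{p2}), $\psi_\sigma$ exists and is non-zero. It lies in $P_\infty$, because $\rho$ and $\sigma(\rho)$ lie in the same coset of each $P_n$. By (\ref{cocycle}), $\sigma\mapsto\alpha_\sigma$ is a homomorphism into $\Aff(M)$, and its image is torsion-free.

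Write $\rho=f(\bar\beta)$ with $f$ definable, and let
\[
Z=\st\bigl\{\bigl(\bar\beta y^{-1},\ F(y)/\rho,\ \chi(\bar\beta y^{-1})f(y)/\rho\bigr):y\in\bar X\bigr\}.
\]
This is a definable set of dimension at most $e$. By Lemmas~\ref{tame}(\ref{t2}) and~\ref{patch}(\ref{p1}), its part over $\bar H$ consists exactly of the triples $(\eta(\sigma),\varphi_\sigma,\psi_\sigma)$. By (\ref{fibers}), the image of $\ker\eta$ in $\Aff(M)$ is finite, hence trivial. We obtain a homomorphism $\alpha:\bar H\to\Aff(M)$ with type-definable graph. By the choice of $\rho$, the group $\bar H$ does not fix $0$. By Lemma~\ref{affine}, the stabilizer $\bar H'$ of $0$ has rank $e-1$.

\begin{Claim}
$r(\rho\m)b\sq\mu q_b$.
\end{Claim}

To prove this, take any $U$ with $\pi(U)\sq\bar U$, and consider the $L$-definable set
\[
I=\{y\in K:r(y)b\in UY\}.
\]
If $\eta(\sigma)\in\pi(U)$, then $k_\sigma\in r(\V)U$, so $I$ meets $-F_\sigma+\V$. By Lemma~\ref{affine}, the set $\st(I/\rho)$ is therefore infinite. Describe $I$ as in Fact~\ref{facts}(\ref{onevar}), using finitely many centers $c$. Choose $y_0\in I(L)$ with $y_0-c\notin\rho\m$ for each of them. Then $(y-c)/(y_0-c)\in1+\m$ for $y\in y_0+\rho\m$, and so $y_0+\rho\m\sq I$.

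We now move this ball to the origin. Write $r(y_0)b=ub'$ with $u\in U(L)$ and $b'\in Y(L)$. Then $\pi(b')$ lies in a patch, so $b'=\sigma(b)$ for some $\sigma\in\Sigma$. For $y\in\rho\m$,
\[
r(y)\sigma(b)=u^{-1}r\bigl(\chi(u)y+y_0\bigr)b\in UY.
\]
Extend $\sigma$ to $\M$. We have shown that $\sigma(I)\supseteq\rho\m=\sigma(\rho\m)$, so $I\supseteq\rho\m$. As this holds for all small $U$, compactness gives $r(\rho\m)b\sq\mu Y$. If $r(y)b\in\mu b'$ with $b'\in Y$, then $\pi(b')$ lies in a patch, so $b'\models q_b$. This proves the claim, and with it (2).

Finally, $H_b=\pi^{-1}(\bar H')$. Indeed, $M\sq\rho\m$, so $B_1\sq H_b$ by the claim. If $\eta(\sigma)\in\bar H'$, then $F_\sigma\in\rho\m$, so $k_\sigma\sigma(b)=r(-F_\sigma)b\in\mu q_b$, and $\st k_\sigma\in H_b$. Conversely, by Lemma~\ref{patch}(\ref{p1}) applied to $q_b$, every element of $H_b$ has the form $\st(b\,\sigma(b)^{-1})$ with $\sigma\in\Sigma$. Then $F_\sigma\in\V$, so $\varphi_\sigma=0$. Thus $H_b$ has rank $1+(e-1)=e$.
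\end{proof}

\begin{Prop}\label{free}
Let $\beta\in B(\M)$ have a definable type $q$, with $\pi(\beta)=\bar\beta$. Suppose that $\beta\notin\mu q_b$ for every lift $b$. Then $q$ is good of dimension $e+1$.
\end{Prop}
\begin{proof}
Fix a lift $b=s(\bar\beta)$, and write $\beta=r(x)b$. Then $x\notin L$, so $\dim q=e+1$. Put $H=\stab^\mu(q)$, so that $\pi(H)\sq\bar H$. We show that $q$ is locally isolated, that $\pi(H)=\bar H$, and that $H\cap B_1=r(R^0)$. We use Lemma~\ref{tame}(\ref{t1}) for $M\langle\beta\rangle$ in the following form. For $z\in M\langle\beta\rangle^\times$, either $z\in d(1+\m)$ for some $d\in L^\times$, or $z/d\notin\V^\times$ for all $d\in L^\times$.

\emph{The additive case.} The lifts are the points $r(c)b$ with $c\in L$. Write $\rho_c$ for $\rho_{r(c)b}$. By the hypothesis and Proposition~\ref{lift}(\ref{l2}), $x-c\notin\rho_c\m$. That is, $\rho_c\in(x-c)\V$.

Choose $U$ with $\pi(U)\sq\bar U$ and $\chi(U)\sq P_\infty$. Let $g\in\pi^{-1}(\bar H)$, and let $\beta'\in Ug\beta$ satisfy $\pi(\beta')\in\bar X$. We claim that $\beta'\models q$. Take $\sigma\in\Aut(\M/M)$ with $\sigma(\bar\beta)=\pi(\beta')$, which is a point of a patch. Write $\beta'=r(x')\sigma(b)$. The element $k=\beta\beta'^{-1}$ is $M$-bounded, and $\chi(k)\in P_\infty\cap\V^\times$. For the lift $b_c=r(c)b$, Proposition~\ref{lift}(\ref{l2}) gives $b_c\,\sigma(b_c)^{-1}=r(z)k$ with $z\in\rho_c\V$. Substituting in $\beta'=k^{-1}r(x-c)b_c$, we get
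\begin{equation}\label{estimate}
x'-\sigma(c)\in\chi(k)^{-1}(x-c)+\rho_c\V\ \sq\ (x-c)\V.
\end{equation}
Fix $c\in L$. There are two possibilities.
\begin{itemize}
\item $x-c\in d(1+\m)$ for some $d\in L^\times$. Then (\ref{estimate}) for $c+d$ gives $x'-\sigma(c)-\sigma(d)\in d\m=\sigma(d)\m$. So $x'-\sigma(c)\in\sigma(d)(1+\m)$.
\item $(x-c)/d\notin\V^\times$ for all $d\in L^\times$. Then $\rho_c\in(x-c)\m$, and (\ref{estimate}) gives $x'-\sigma(c)\in\chi(k)^{-1}(x-c)(1+\m)$.
\end{itemize}
In both cases $x-c$ and $x'-\sigma(c)$ lie in the same coset of each $P_n$. Moreover, for $d'\in L$,
\[
v(x-c)\ge v(d')\iff v(x'-\sigma(c))\ge v(\sigma(d')),
\]
where in the second case we use Lemma~\ref{patch}(\ref{p2}). By Fact~\ref{facts}(\ref{onevar}), the pairs $(\bar\beta,x)$ and $(\sigma\bar\beta,x')$ have the same type over $M$. So $\beta'\models q$.

Taking $g=1$ shows that $q$ is locally isolated by $(\pi^{-1}(\bar X),U)$. Since $\pi$ is open, for any $g\in\pi^{-1}(\bar H)$ there is a point $\beta'$ as above in $\mu g\beta$. So $H=\pi^{-1}(\bar H)$.

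\emph{The multiplicative case.} If $x\in d(1+\m)$ with $d\in L^\times$, then $\beta\in\mu r(d)b$, contrary to the hypothesis. So $x/d\notin\V^\times$ for all $d\in L^\times$. Let $y=\sigma(\bar\beta)$ lie in a patch, and let $u\in R\cap\V^\times$. Then
\begin{equation}\label{mult}
r(ux)s(y)\models q\iff u\in P_\infty.
\end{equation}
The forward direction holds because $q$ determines the coset of $x$ modulo each $P_n$. For the converse, let $c\in L$. By Lemma~\ref{patch}(\ref{p2}), the pair $(x-c,\ ux-\sigma(c))$ agrees with $(x,ux)$ or with $(-c,-\sigma(c))$, up to factors in $1+\m$. We conclude as in the additive case.

Taking $y=\bar\beta$ in (\ref{mult}) gives $r(P_\infty)\sq H$. Taking $u=1$ and $\sigma\in\Sigma$ gives $\st(\sigma(b)b^{-1})\in H$, by Proposition~\ref{lift}(\ref{l1}) and centrality of $B_1$. So $\pi(H)=\bar H$.

Choose $U_1$ with $U_1\cap B_1\sq r(P_\infty)$. By Proposition~\ref{lift}(\ref{l1}), $s(y)\in\mu b$ for every $y\in\bar X(L)$ which is infinitesimally close to $\bar\beta$ in $\bar B$. By Lemma~\ref{tame}(\ref{t2}), there is $U\le U_1$ such that $\pi(U)\sq\bar U$ and $s(\bar X\cap\pi(U)\bar\beta)\sq U_1b$. Now let $a\in R(M)$ and $\beta'\in Ur(a)\beta$, with $y=\pi(\beta')\in\bar X$. Write $\beta'=r(ux)s(y)$. Then
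\[
r(u)=\beta'\beta^{-1}\cdot b\,s(y)^{-1}\in r(a)U_1,
\]
so $u\in aP_\infty\cap\V^\times$. By (\ref{mult}), $\beta'\models q$ if and only if $a\in P_\infty$. Thus $q$ is locally isolated by $(\pi^{-1}(\bar X),U)$, and $H\cap B_1=r(P_\infty)$.
\end{proof}

\begin{Thm}\label{good}
Let $B$ be split. For every definable $q\in S_B(M)$ there is a good type $q'$ with $\mu q'=\mu q$. Moreover, there is a good type of dimension $\dim B$.
\end{Thm}
\begin{proof}
We use induction on $\dim B$. Realized types are good, so let $\beta\models q$ with $\beta\notin B(M)$. By induction, $\pi(\beta)$ is infinitesimally close to a realization of a good type $\bar q$, locally isolated by $(\bar X,\bar U)$. Since $\pi$ is open, $\pi^{-1}(\bar X)$ meets $\mu\beta$. By Lemma~\ref{tame}(\ref{t2}), it does so at a point of $M\langle\beta\rangle$. This point has a definable type, and its projection realizes $\bar q$ by local isolation. So we may assume $\pi(\beta)=\bar\beta\models\bar q$. If $\beta\in\mu q_b$ for some lift $b$, take $q'=q_b$ and apply Proposition~\ref{lift}. Otherwise take $q'=q$ and apply Proposition~\ref{free}.

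For the second statement, take $\bar q$ good of dimension $\dim\bar B$. Put $\beta=r(x)b$, where $b$ is a lift and $x$ realizes the heir of $q_\infty$ over $L$. Then $\tp(\beta/M)$ is definable, and $\beta\notin O_\tau$ for all $\tau\in\Gamma_L$. Every definable section of $\pi$ maps the patch containing $\bar\beta$ into some such $O_\tau$, by Lemma~\ref{patch}(\ref{p2}). So the hypothesis of Proposition~\ref{free} holds.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main-split}]
In a saturated elementary extension, Proposition~\ref{cocompact} gives $G=O_\tau B$ with $B$ split. Once the formulas defining $B$, its series and the maps $f_i$ are fixed, this is a first-order condition on $\tau$ and their parameters. So such data exist in $M$. If $G$ is not definably compact, then $B\ne1$, and $B_1$ is the required subgroup.
\end{proof}

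\begin{proof}[Proof of Theorem~\ref{main-stab}]
Write $G=O_\tau B$ with $B$ split, and let $\beta\models q$. Then $\beta=kb$ with $k\in O_\tau$ and $b\in B$, both in $M\langle\beta\rangle$. Put $g=\st k$, so that $\mu q=\mu\cdot g\tp(b/M)$. Left translation by $g$ conjugates $\mu$-stabilizers and preserves $\dim_\mu$. We may therefore assume that $q$ concentrates on $B$. By Theorem~\ref{good}, we may also assume that $q$ is good, of dimension $d$ say.

As $B$ is closed and has the induced topology, the $\mu$-stabilizer $H$ of $q$ is the same in $G$ as in $B$. By Lemma~\ref{envelope}, $H=S^0$ with $S$ split of dimension $d$. Clearly $\dim_\mu(q)\le d$. Conversely, let $\mu q'=\mu q$ and $Y\in q'$. Then $H\sq\st(Y\beta^{-1})$, so $\dim Y\ge d$ by Lemmas~\ref{tame}(\ref{t2}) and~\ref{envelope}. Thus $\dim_\mu(q)=d$.

By Lemma~\ref{tame}(\ref{t1}), $d=0$ if and only if $q$ is bounded. If $d>0$, then $S^0$ contains a copy of $K$ or $P_\infty$, which is unbounded by Lemma~\ref{homs}. Finally, if $S$ is any split subgroup, Theorem~\ref{good} gives a good type in $S$ of dimension $\dim S$. Its $\mu$-stabilizer is $S^0$, by Lemma~\ref{envelope}.
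\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-phi}]
Let $N\succ M$ be $|\la|^+$-saturated, and let $q^N$ be the heir of $q$. The number $\dim_\mu(q)$ is the least dimension of a definable set $Y$ such that $O_\tau Y\in q$ for all $\tau$. As $q$ is definable, this is a first-order condition on the parameters of $Y$. So $\dim_\mu(q^N)=\dim_\mu(q)$.

By \cite[\S5]{JY1}, $\stab^\mu(q^N)$ is the directed intersection of the groups $\stab_\phi(\mu\cdot q)(N)$. By Theorem~\ref{main-stab}, it equals $S^0$ with $S$ split of dimension $\dim_\mu(q)$. By saturation, one of these groups lies between $S^0$ and $S$. It has finite index in $S$, so it is split of the same dimension. Being split descends to $M$, as in the proof of Theorem~\ref{main-split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-gaps}]
For fixed $G$, $I$ and $\tau_0$ the statement is first-order, so we may assume that $M$ is $|\la|^+$-saturated. Suppose that all the sets
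\[
J_\tau=\{g\in I:g(O_\tau\setminus O_{\tau_0})\cap I=\emptyset\}
\]
are unbounded. They decrease as $\tau$ increases. Choose a definable function $\gamma$ with $\gamma(x)\in J_{-v(x)}\setminus O_{-v(x)}$ for $x\ne0$, and put $\beta=\gamma(t)$ for $t\models q_\infty$. Then $\beta\in J_\tau$ for every $\tau\in\Gamma_M$, and $q=\tp(\beta^{-1}/M)$ is definable and unbounded.

By Theorem~\ref{main-stab}, there are $h\in\stab^\mu(q)$ and $\tau\in\Gamma_M$ with $h\in O_\tau\setminus O_{\tau_0}$. For some $\epsilon\in\mu$, the element $\epsilon h\beta^{-1}$ realizes $q$, so $\beta(\epsilon h)^{-1}\in I$. The set $O_\tau\setminus O_{\tau_0}$ is open and symmetric, so it contains $(\epsilon h)^{-1}$. This contradicts $\beta\in J_\tau$.
\end{proof}

\end{document}
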